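\documentclass{amsart}

\usepackage{amssymb,amsmath,mathrsfs}
\DeclareMathOperator{\con}{con}
\DeclareMathOperator{\ini}{ini}
\DeclareMathOperator{\fin}{fin}
\DeclareMathOperator{\pre}{pre}
\DeclareMathOperator{\suf}{suf}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\svar}{svar}
\newcommand{\gR}{\mathrel{\mathscr R}}
\newcommand{\gL}{\mathrel{\mathscr L}}
\newcommand{\gH}{\mathrel{\mathscr H}}
\newcommand{\gJ}{\mathrel{\mathscr J}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Varieties with countably many subvarieties]{Finite monoids generating varieties with countably many subvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

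\begin{abstract}
A semigroup is \textit{completely regular} if it is a union of groups.
We prove that every subvariety of the variety generated by a finite completely regular semigroup or monoid is finitely generated, whatever the groups may be.
Such a variety has at most countably many subvarieties, and only finitely many of them are limit varieties.
Conversely, let a finite monoid be regular, or let its variety contain any variety of idempotent monoids other than the eight smallest ones.
If the monoid is not completely regular, then its variety has continuum many subvarieties.

We also exhibit a semigroup of order 144 and a monoid of order 145 whose subvariety lattices satisfy the ascending chain condition but violate the descending one.
\end{abstract}

\keywords{Monoid, completely regular semigroup, variety, finitely generated variety, limit variety, chain condition.}
\subjclass[2020]{20M07, 08B15}

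\maketitle

\section{Introduction}
\label{sec: introduction}

A variety of algebras is \textit{finitely generated} if some finite algebra generates it, and \textit{small} if it has only finitely many subvarieties.
Oates and Powell~\cite{OP} proved in 1964 that the variety generated by a finite group is \textit{Cross}, that is, finitely generated, small, and finitely based.
Every Cross variety is \textit{hereditarily finitely based} (HFB), meaning that all of its subvarieties are finitely based.
The obstructions to being HFB are the \textit{limit varieties}, which are the minimal non-finitely based varieties.

Finite monoids can behave very differently from finite groups.
Jackson and Lee~\cite{JL} showed that the variety generated by the six-element Brandt monoid $B_2^1$ has continuum many subvarieties, and they found the first finite monoid for which the number of subvarieties is countably infinite.
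Gusev, Li, and Zhang~\cite{GLZ} answered one of their questions by proving that a certain five-element monoid $P_2^1$ generates a HFB variety.
It followed that no monoid of order five or less generates a variety with uncountably many subvarieties.
Further small monoids with continuum many subvarieties were found by Glasson~\cite{Glasson} and Gusev~\cite{Gusev-small}.
These results are instances of the following general problem.

\begin{question}
\label{Q: countable}
Which finite monoids generate varieties with at most countably many subvarieties?
\end{question}

Most recent work on finiteness properties of monoid varieties concerns \textit{aperiodic} monoids, whose subgroups are trivial; see Gusev and Sapir~\cite{GS} for limit varieties and Gusev~\cite{Gusev-Cross} for Cross varieties.
When arbitrary subgroups are allowed, the closest earlier results concern \textit{orthodox} semigroups, that is, regular semigroups whose idempotents form a subsemigroup.
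Rasin~\cite{Rasin} extended the Oates--Powell theorem to finite orthodox semigroups that are \textit{completely regular}, that is, unions of groups.
Jackson~\cite{Jackson-00} showed that the semigroup variety generated by a finite orthodox monoid either is HFB or has uncountably many subvarieties.
This approach to countability through finite bases cannot work for all finite completely regular semigroups, because some of them are non-finitely based, as shown by Mashevitzky~\cite{Mash}.

The present article obtains countability from finite generation instead.
We prove that every subvariety of the variety generated by a finite completely regular semigroup or monoid is finitely generated (Theorem~\ref{T: ACC}).
We then answer Question~\ref{Q: countable} for all finite regular monoids, and for all finite monoids whose variety contains a variety of idempotent monoids other than the eight smallest ones.
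In both classes, the number of subvarieties is at most countable precisely when the monoid is completely regular (Theorem~\ref{T: main}).

These results have consequences for the finite basis problem.
The variety generated by a finite completely regular semigroup or monoid contains only finitely many limit varieties and only finitely many HFB varieties, and all of them are small (Theorem~\ref{T: limit}).
In particular, a finite regular monoid generates a HFB variety if and only if it generates a Cross variety.
For comparison, neither the HFB variety generated by $P_2^1$ nor the limit variety $\mathbf J_2$ of Gusev et al.~\cite{GLZ} is small.

Say that a variety satisfies the ACC or the DCC if its subvariety lattice satisfies the ascending or the descending chain condition, respectively.
The variety of all idempotent monoids shows that the DCC does not imply the ACC.
For the converse, see the discussions of chain conditions in the surveys by Shevrin et al.~\cite{SVV} and Gusev et al.~\cite{GLV}.

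\begin{question}
\label{Q: chains}
Does the ACC imply the DCC for varieties of semigroups or of monoids?
\end{question}

Gusev~\cite{Gusev-fin} recently proved the implication for varieties of aperiodic monoids with central idempotents.
We show that it fails in both signatures, even for finitely generated varieties (Theorem~\ref{T: example}).

\begin{remark}
The proof of Theorem~\ref{T: ACC} draws on two existing methods.
Aichinger and Mayr~\cite{AM}, building on Aichinger et al.~\cite{AMM}, proved the ACC for varieties generated by finite algebras with an edge term.
A semigroup with more than one idempotent has no such term, but their argument can be adapted to the maximal subgroups of relatively free semigroups.
To pass from these subgroups to the whole variety, we use kernels and one-sided traces in the manner of Pol\'ak~\cite{Polak} and Pastijn~\cite{Pastijn}.
The facts about kernels and traces that we need are proved in full.
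\end{remark}

There are six sections.
Section~\ref{sec: prelim} fixes notation and states the results that we quote.
Kernels of varieties are studied in Section~\ref{sec: kernels}, and the ACC is established in Section~\ref{sec: ACC}.
Section~\ref{sec: number} contains the classification and the results on limit varieties.
Question~\ref{Q: chains} is answered in Section~\ref{sec: example}.

\section{Preliminaries}
\label{sec: prelim}

Our general references are Burris and Sankappanavar~\cite{BS} for universal algebra and Petrich and Reilly~\cite{PR} for completely regular semigroups.

\subsection{Words, identities, and varieties}

Fix a countably infinite set $\mathfrak A$ of \textit{letters}.
The elements of the free monoid $\mathfrak A^\ast$ are \textit{words}, and the non-empty words form the free semigroup $\mathfrak A^+$.
The monoid variety generated by a monoid $M$ is denoted by $\var M$, and the semigroup variety generated by a semigroup $S$ by $\svar S$.
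We write $S^1$ for $S$ with a new identity element adjoined.
When semigroup varieties are discussed, both sides of an identity are non-empty.

The set of letters of a word $\mathbf w$ is its \textit{content} $\con(\mathbf w)$.
Keeping only the first occurrence of each letter of $\mathbf w$ gives the word $\ini(\mathbf w)$, and keeping only the last occurrence gives $\fin(\mathbf w)$.
For a letter $y$, let $\pre_y(\mathbf w)$ and $\suf_y(\mathbf w)$ be the longest prefix and the longest suffix of $\mathbf w$ in which $y$ does not occur.
Both equal $\mathbf w$ when $y\notin\con(\mathbf w)$.

A letter is \textit{simple} in $\mathbf w$ if it occurs there exactly once.
If $t_1,\dots,t_k$ are all the simple letters of $\mathbf w$, in order of appearance, then
$$
\mathbf w=\mathbf w_0t_1\mathbf w_1\cdots t_k\mathbf w_k,
$$
and the words $\mathbf w_0,\dots,\mathbf w_k$ are the \textit{blocks} of $\mathbf w$.

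A monoid identity $\mathbf u\approx\mathbf v$ is \textit{directly deducible} from $\mathbf s\approx\mathbf t$ if $\{\mathbf u,\mathbf v\}=\{\mathbf c\phi(\mathbf s)\mathbf d,\mathbf c\phi(\mathbf t)\mathbf d\}$ for some words $\mathbf c,\mathbf d$ and some endomorphism $\phi$ of $\mathfrak A^\ast$.
By Birkhoff's completeness theorem, an identity follows from a set $\Sigma$ of identities exactly when its two sides are connected by finitely many such steps, each using a member of $\Sigma$.

\subsection{Completely regular semigroups}

A finite semigroup is completely regular if and only if it satisfies
\begin{equation}
\label{eq: CR}
x^{m+1}\approx x
\end{equation}
for some $m\ge2$.
The following properties of Green's relations are standard consequences of the theorems of Clifford and Rees~\cite{PR}.

\begin{lemma}
\label{L: Green}
Let $T$ be a semigroup that satisfies~\eqref{eq: CR}.
\begin{itemize}
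\item[\textup{(i)}] The relation $\mathscr J$ is a congruence, $T/\mathscr J$ is a semilattice, and the $\mathscr J$-classes are completely simple. In particular, words with equal content have $\mathscr J$-related values under every assignment.
\item[\textup{(ii)}] If $ab\gJ a$, then $ab\gR a$. If $ab\gJ b$, then $ab\gL b$.
\item[\textup{(iii)}] The $\mathscr H$-class $H_a$ of $a$ is a group with identity element $a^m$. Further, $a\gR b$ if and only if $a^mb=b$ and $b^ma=a$.
\item[\textup{(iv)}] If $e$ is an idempotent and $a\gJ e$, then $h\mapsto ehe$ is a bijection from $H_a$ onto $H_e$. Its inverse has the form $g\mapsto cgd$ for some fixed $c,d\in T$.\qed
\end{itemize}
\end{lemma}

We say that a semigroup \textit{satisfies} $\mathbf u\gR\mathbf v$ if the values of $\mathbf u$ and $\mathbf v$ are $\mathscr R$-related under every assignment, and that a variety satisfies it if all of its members do.
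By Part~(iii), this condition is equivalent modulo~\eqref{eq: CR} to a pair of identities.
The same convention applies to $\mathscr L$ and $\mathscr H$.

\subsection{Some known facts}

\begin{lemma}[{see Aichinger and Mayr~\cite[Section~2]{AM}}]
\label{L: ACC and fg}
A locally finite variety satisfies the ACC if and only if all of its subvarieties are finitely generated.\qed
\end{lemma}

\begin{lemma}[{see Gusev et al.~\cite{GLV}}]
\label{L: embedding}
Sending each monoid variety to the semigroup variety generated by its members embeds the lattice of monoid varieties into the lattice of semigroup varieties.\qed
\end{lemma}

\begin{lemma}[{Pastijn~\cite{Pastijn}; Petrich and Reilly~\cite{PR-mod}}]
\label{L: modular}
The lattice of semigroup varieties that satisfy~\eqref{eq: CR} is modular.\qed
\end{lemma}

Let $A$ be a finite linearly ordered set, and order each $A^n$ lexicographically.
For $c=(c_1,\dots,c_k)\in A^k$ and a map $\tau\colon\{1,\dots,n\}\to\{1,\dots,k\}$, put $c\circ\tau=(c_{\tau(1)},\dots,c_{\tau(n)})$.
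Given $a\in A^k$ and $b\in A^n$, write $a\preceq b$ if there is a surjective $\tau$ such that
\begin{equation}
\label{eq: order}
a\circ\tau=b\quad\text{and}\quad c\circ\tau<b\ \text{ for all }c\in A^k\text{ with }c<a.
\end{equation}
The next result is derived from Higman's lemma.

\begin{lemma}[{Aichinger et al.~\cite[Lemmas~3.2 and~3.4]{AMM}; see also~\cite[Section~3]{AM}}]
\label{L: wqo}
In every infinite sequence $a^{(1)},a^{(2)},\dots$ of non-empty tuples over $A$, there are $i<j$ with $a^{(i)}\preceq a^{(j)}$.\qed
\end{lemma}

Let $B_2$ be the five-element Brandt semigroup.

\begin{lemma}
\label{L: Brandt}
\leavevmode
\begin{itemize}
\item[\textup{(i)}] \textup{(See Almeida~\cite[Section~8.1]{Almeida}.)} If some regular $\mathscr J$-class of a finite semigroup $S$ is not a subsemigroup, then $B_2$ is a homomorphic image of a subsemigroup of $S\times S$.
\item[\textup{(ii)}] \textup{(Jackson and Lee~\cite{JL}.)} The variety $\var B_2^1$ has continuum many subvarieties.
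\item[\textup{(iii)}] \textup{(Lee~\cite[Proposition~6.7]{Lee}.)} Some subvariety of $\svar B_2$ is not finitely generated.\qed
\end{itemize}
\end{lemma}

\begin{lemma}[{Wismath~\cite{Wismath}; Gerhard and Petrich~\cite{GP}}]
\label{L: bands}
There are varieties $\mathbf L_k$ and $\mathbf R_k$ of idempotent monoids, $k\ge1$, whose identities are described as follows:
\begin{itemize}
\item $\mathbf L_1=\mathbf R_1$ satisfies $\mathbf u\approx\mathbf v$ if and only if $\con(\mathbf u)=\con(\mathbf v)$;
\item $\mathbf L_{k+1}$ satisfies $\mathbf u\approx\mathbf v$ if and only if $\mathbf R_k$ satisfies $\pre_y(\mathbf u)\approx\pre_y(\mathbf v)$ for all $y\in\mathfrak A$;
\item $\mathbf R_{k+1}$ satisfies $\mathbf u\approx\mathbf v$ if and only if $\mathbf L_k$ satisfies $\suf_y(\mathbf u)\approx\suf_y(\mathbf v)$ for all $y\in\mathfrak A$.
\end{itemize}
The non-trivial proper subvarieties of the variety of idempotent monoids are precisely the varieties $\mathbf L_k$, $\mathbf R_k$, and $\mathbf L_k\vee\mathbf R_k$, and each of them is finitely generated.\qed
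\end{lemma}

Thus a variety of idempotent monoids either is one of the eight subvarieties of $\mathbf L_3\vee\mathbf R_3$ or contains at least one of $\mathbf L_4$ and $\mathbf R_4$.
The variety $\mathbf L_2$ is generated by $L_2^1$, where $L_2$ is the two-element left zero semigroup, and it satisfies $\mathbf u\approx\mathbf v$ exactly when $\ini(\mathbf u)=\ini(\mathbf v)$.
By duality, $\mathbf L_3$ satisfies $\mathbf u\approx\mathbf v$ exactly when
\begin{equation}
\label{eq: L3}
\fin(\pre_y(\mathbf u))=\fin(\pre_y(\mathbf v))\ \text{ for all }y\in\mathfrak A.
\end{equation}

A permutation $\sigma$ of $\{1,\dots,k\}$ is a \textit{pattern} of a permutation $\pi$ of $\{1,\dots,n\}$ if there are $i_1<\dots<i_k$ such that $i_{\sigma(1)},\dots,i_{\sigma(k)}$ is a subsequence of $\pi(1),\dots,\pi(n)$.

\begin{lemma}[{see Spielman and B\'ona~\cite{SB}}]
\label{L: antichain}
There is an infinite set of permutations none of which is a pattern of another.\qed
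\end{lemma}

\section{Kernels}
\label{sec: kernels}

In this section and the next, we fix $m\ge2$.
Unless stated otherwise, all semigroups satisfy~\eqref{eq: CR} and all varieties are varieties of such semigroups.

The \textit{kernel} of a variety $\mathbf W$, denoted by $\ker\mathbf W$, is the set of all $\mathbf u\in\mathfrak A^+$ such that $\mathbf W$ satisfies $\mathbf u^2\approx\mathbf u$.

\begin{lemma}
\label{L: same kernel}
Suppose that $\ker\mathbf W=\ker\mathbf W'$.
If $\mathbf W$ satisfies $\mathbf u\approx\mathbf v$ and $\mathbf W'$ satisfies $\mathbf u\gH\mathbf v$, then $\mathbf W'$ satisfies $\mathbf u\approx\mathbf v$.
\end{lemma}

\begin{proof}
The word $\mathbf u\mathbf v^{m-1}$ belongs to $\ker\mathbf W=\ker\mathbf W'$.
So the values $a$ and $b$ of $\mathbf u$ and $\mathbf v$ in any member of $\mathbf W'$ lie in one group, in which $ab^{-1}$ is idempotent.
Hence $a=b$.
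\end{proof}

For the rest of this section, let $S$ be a finite semigroup with an arbitrary linear order on its elements, and let $\mathbf W$ be a subvariety of $\svar S$.
Let $F_n$ be the semigroup of all functions $S^n\to S$ induced by non-empty words in $x_1,\dots,x_n$, under pointwise multiplication.
This is the free semigroup of rank $n$ in $\svar S$, so the identities of $\mathbf W$ define a congruence $\sim_{\mathbf W}$ on it.
Let $e_n\in F_n$ be the idempotent induced by $(x_1\cdots x_n)^m$, and consider the group
$$
\Gamma_n(\mathbf W)=\{g\in H_{e_n}\mid g\sim_{\mathbf W}e_n\}.
$$
If $f\gJ e_n$ and $g\in H_f$, put
$$
\langle f,g\rangle=(e_nfe_n)^{-1}(e_nge_n),
$$
where the inverse is taken in the group $H_{e_n}$.

\begin{lemma}
\label{L: translation}
Let $f\gJ e_n$ and $g,h\in H_f$.
\begin{itemize}
\item[\textup{(i)}] We have $f\sim_{\mathbf W}g$ if and only if $\langle f,g\rangle\in\Gamma_n(\mathbf W)$.
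\item[\textup{(ii)}] For each $c\in S^n$, we have $g(c)=h(c)$ if and only if $\langle f,g\rangle(c)=\langle f,h\rangle(c)$.
\end{itemize}
Moreover, the groups $\Gamma_1(\mathbf W),\Gamma_2(\mathbf W),\dots$ determine $\ker\mathbf W$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L: Green}(iv), the map $g\mapsto\langle f,g\rangle$ is a bijection from $H_f$ onto $H_{e_n}$.
Both this map and its inverse are given by multiplication on the left and on the right by fixed elements of $F_n$, so both preserve every congruence of $F_n$.
Since $\langle f,f\rangle=e_n$, the congruence $\sim_{\mathbf W}$ yields~(i).
The congruence induced by evaluation at $c$ yields~(ii).

Now let $\mathbf u\in\mathfrak A^+$.
After renaming letters, $\con(\mathbf u)=\{x_1,\dots,x_n\}$ for some $n$, and then the function $g$ induced by $\mathbf u$ is $\mathscr J$-related to $e_n$.
We have $\mathbf u\in\ker\mathbf W$ if and only if $g^m\sim_{\mathbf W}g$.
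By~(i), this means that $\langle g^m,g\rangle\in\Gamma_n(\mathbf W)$.
\end{proof}

For a tuple $a\in S^n$, put
\begin{align*}
\Gamma_a(\mathbf W)&=\{g\in\Gamma_n(\mathbf W)\mid g(c)=e_n(c)\text{ for all }c<a\},\\
d_{\mathbf W}(a)&=\bigl|\{g(a)\mid g\in\Gamma_a(\mathbf W)\}\bigr|.
\end{align*}
The numbers $d_{\mathbf W}(a)$ take the place of the forks used by Aichinger and Mayr~\cite{AM}.
They lie between $1$ and $|S|$.

Evaluation at $a$ is a homomorphism from $\Gamma_a(\mathbf W)$ into a subgroup of $S$.
Its kernel is $\Gamma_{a'}(\mathbf W)$ if $a'$ is the successor of $a$ in $S^n$, and is trivial if $a$ is the last tuple.
For the first tuple $a$, we have $\Gamma_a(\mathbf W)=\Gamma_n(\mathbf W)$.
Therefore
\begin{equation}
\label{eq: product}
|\Gamma_n(\mathbf W)|=\prod_{a\in S^n}d_{\mathbf W}(a).
\end{equation}

\begin{lemma}
\label{L: monotone}
If $a\preceq b$, then $d_{\mathbf W}(b)\le d_{\mathbf W}(a)$.
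\end{lemma}

\begin{proof}
Let $a\in S^k$ and $b\in S^n$, and let $\tau$ be a surjection as in~\eqref{eq: order}.
The substitution $x_i\mapsto x_{\tau(i)}$ induces a homomorphism $g\mapsto g^\tau$ from $F_n$ to $F_k$, where $g^\tau(c)=g(c\circ\tau)$.
This homomorphism preserves $\mathscr H$ and $\sim_{\mathbf W}$.
Put $f=e_n^\tau$.
Since $\tau$ is surjective, $f\gJ e_k$.

Take any $g\in\Gamma_b(\mathbf W)$.
Then $g^\tau\in H_f$ and $g^\tau\sim_{\mathbf W}f$, so $g'=\langle f,g^\tau\rangle$ lies in $\Gamma_k(\mathbf W)$ by Lemma~\ref{L: translation}(i).
If $c<a$, then $c\circ\tau<b$, whence
$$
g^\tau(c)=g(c\circ\tau)=e_n(c\circ\tau)=f(c).
$$
Lemma~\ref{L: translation}(ii) now gives $g'(c)=e_k(c)$.
Thus $g'\in\Gamma_a(\mathbf W)$.
Finally, $g^\tau(a)=g(b)$.
By Lemma~\ref{L: translation}(ii) again, functions $g$ with distinct values at $b$ produce functions $g'$ with distinct values at $a$.
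\end{proof}

\begin{proposition}
\label{P: kernels}
For any chain $\mathbf W_1\subseteq\mathbf W_2\subseteq\cdots$ of subvarieties of $\svar S$, the sequence $\ker\mathbf W_1,\ker\mathbf W_2,\dots$ is eventually constant.
\end{proposition}

\begin{proof}
Write $d_i$ for $d_{\mathbf W_i}$.
Since $\Gamma_n(\mathbf W_{i+1})\subseteq\Gamma_n(\mathbf W_i)$ for all $n$, we have $d_{i+1}(a)\le d_i(a)$ for every tuple $a$.

Suppose that $\ker\mathbf W_i\ne\ker\mathbf W_{i+1}$ for infinitely many $i$.
For each such $i$, Lemma~\ref{L: translation} and~\eqref{eq: product} provide a tuple $a^{(i)}$ with $d_{i+1}(a^{(i)})<d_i(a^{(i)})$.
For infinitely many of these $i$, the number $d_i(a^{(i)})$ takes one and the same value $r$.
By Lemma~\ref{L: wqo}, there are $i<j$ among them with $a^{(i)}\preceq a^{(j)}$.
Then Lemma~\ref{L: monotone} gives the contradiction
\[
r=d_j(a^{(j)})\le d_j(a^{(i)})\le d_{i+1}(a^{(i)})<r.\qedhere
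\]
\end{proof}

\section{The ascending chain condition}
\label{sec: ACC}

For a semigroup $T$, define
\begin{align*}
\lambda_T&=\{(a,b)\in T\times T\mid ac\gR bc\text{ for all }c\in T\},\\
\rho_T&=\{(a,b)\in T\times T\mid ca\gL cb\text{ for all }c\in T\}.
\end{align*}
Since $\mathscr R$ is a left congruence and $\mathscr L$ is a right congruence, $\lambda_T$ and $\rho_T$ are congruences.
For a variety $\mathbf W$, let $\mathbf W^\ell$ be the subvariety generated by all $T/\lambda_T$ with $T\in\mathbf W$, and let $\mathbf W^r$ be the subvariety generated by all $T/\rho_T$ with $T\in\mathbf W$.
Both operators preserve inclusion.
We will use the following lemma together with its dual.

\begin{lemma}
\label{L: operator}
Let $\mathbf W$ be a variety, $\mathbf u,\mathbf v\in\mathfrak A^+$, and $y\notin\con(\mathbf{uv})$.
\begin{itemize}
\item[\textup{(i)}] $\mathbf W^\ell$ satisfies $\mathbf u\approx\mathbf v$ if and only if $\mathbf W$ satisfies $\mathbf uy\gR\mathbf vy$.
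\item[\textup{(ii)}] $\mathbf W^\ell$ satisfies $\mathbf u\gR\mathbf v$ if and only if $\mathbf W$ does.
\item[\textup{(iii)}] $(\mathbf W^\ell)^\ell=\mathbf W^\ell$.
\item[\textup{(iv)}] If $\mathbf W=\svar S$, then $\mathbf W^\ell=\svar(S/\lambda_S)$.
\end{itemize}
\end{lemma}

\begin{proof}
By definition, $T/\lambda_T$ satisfies $\mathbf u\approx\mathbf v$ if and only if $T$ satisfies $\mathbf uy\gR\mathbf vy$.
This proves~(i).
It also proves~(iv), because the latter condition is expressed by identities.

If $(a,b)\in\lambda_T$, then $a\gR a^2\gR ba$, so $a\in bT$.
By symmetry $b\in aT$, and therefore $\lambda_T\subseteq\mathscr R$.
Now suppose that the images of $a$ and $b$ in $T/\lambda_T$ are $\mathscr R$-related.
Then $(a,b^ma)\in\lambda_T\subseteq\mathscr R$, so $a\in bT$.
Similarly $b\in aT$, and hence $a\gR b$.
This proves~(ii).
Part~(iii) follows from~(i) and~(ii).
\end{proof}

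\begin{lemma}
\label{L: left normal}
If $L_2^1\notin\mathbf W$, then $\mathbf W^\ell$ is one of the four varieties of left normal bands.
\end{lemma}

\begin{proof}
Left normal bands are defined by $x^2\approx x$ and $xyz\approx xzy$.
By Lemma~\ref{L: operator}(i), it suffices to show that $\mathbf W$ satisfies $\mathbf u\gR\mathbf v$ whenever $\mathbf u$ and $\mathbf v$ have the same content and the same first letter $x$.

Let $a$, $b$, and $e$ be the values of $\mathbf u$, $\mathbf v$, and $x^m$ under an assignment into some $T\in\mathbf W$.
Then $ea=a$ and $eb=b$, so the idempotents $f=(ae)^m$ and $g=(bf)^m$ lie in $eTe$.
By Lemma~\ref{L: Green}, we have $f\gR a$, $g\gR b$, and $f\gL g$.
If $f\ne g$, then $\{f,g\}$ is a two-element left zero semigroup on which $e$ acts as an identity element.
Then $\{e,f,g\}$ is isomorphic to $L_2^1$, contrary to the hypothesis.
Hence $f=g$ and $a\gR b$.
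\end{proof}

\begin{lemma}
\label{L: reconstruction}
Let $\mathbf U\subseteq\mathbf W$ be varieties with $\ker\mathbf U=\ker\mathbf W$ and $\mathbf U^r=\mathbf W^r$.
Suppose that one of the following holds:
\begin{itemize}
\item[\textup{(i)}] $\mathbf U^\ell=\mathbf W^\ell$;
\item[\textup{(ii)}] $\mathbf U^\ell=\mathbf U$ and $L_2^1\in\mathbf U$.
\end{itemize}
Then $\mathbf U=\mathbf W$.
\end{lemma}

\begin{proof}
We show that every identity $\mathbf u\approx\mathbf v$ of $\mathbf U$ holds in $\mathbf W$.
It holds in $\mathbf U^r=\mathbf W^r$, so $\mathbf W$ satisfies $\mathbf u\gL\mathbf v$ by the dual of Lemma~\ref{L: operator}(ii).
In view of Lemma~\ref{L: same kernel}, it remains to verify that $\mathbf W$ satisfies $\mathbf u\gR\mathbf v$.

\smallskip

(i) The identity holds in $\mathbf U^\ell=\mathbf W^\ell$, and Lemma~\ref{L: operator}(ii) applies.

\smallskip

(ii) Since $L_2^1\in\mathbf U$, we have $\ini(\mathbf u)=\ini(\mathbf v)$.
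We use induction on $|\con(\mathbf u)|$.
If $\mathbf u$ and $\mathbf v$ are powers of one letter, then $\mathbf W$ satisfies $\mathbf u\gR\mathbf v$.
Otherwise, let $y$ be the last letter of $\ini(\mathbf u)$, and put $\mathbf p=\pre_y(\mathbf u)$ and $\mathbf q=\pre_y(\mathbf v)$.
These words are non-empty.
The prefixes $\mathbf py$ and $\mathbf qy$ have the same content as $\mathbf u$ and $\mathbf v$, so $\mathbf W$ satisfies
$$
\mathbf u\gR\mathbf py\quad\text{and}\quad\mathbf v\gR\mathbf qy
$$
by Lemma~\ref{L: Green}.
Hence $\mathbf U$ satisfies $\mathbf py\gR\mathbf qy$.
By Lemma~\ref{L: operator}(i), the identity $\mathbf p\approx\mathbf q$ holds in $\mathbf U^\ell=\mathbf U$.
It involves fewer letters than $\mathbf u\approx\mathbf v$, so it holds in $\mathbf W$ by induction.
Thus $\mathbf W$ satisfies $\mathbf u\gR\mathbf v$.
\end{proof}

\begin{lemma}
\label{L: proper quotient}
If a finite semigroup $S$ is not a semilattice, then at least one of $\lambda_S$ and $\rho_S$ differs from the equality relation.
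\end{lemma}

\begin{proof}
Among the $\mathscr J$-classes with more than one element, choose one, say $J$, that is minimal in the semilattice $S/\mathscr J$.
Since $J$ is completely simple, it contains distinct elements $a$ and $b$ that are $\mathscr R$-related or $\mathscr L$-related.
By duality, we may assume that $a\gR b$.
For any $c\in S$, the elements $ac$ and $bc$ lie in one $\mathscr J$-class.
If this class is $J$, then $ac\gR a\gR b\gR bc$.
If not, then it lies strictly below $J$ and is a singleton, so $ac=bc$.
Therefore $(a,b)\in\lambda_S$.
\end{proof}

\begin{theorem}
\label{T: ACC}
Let $\mathbf V$ be the semigroup variety generated by a finite completely regular semigroup, or the monoid variety generated by a finite completely regular monoid.
Then $\mathbf V$ satisfies the ACC.
Consequently, every subvariety of $\mathbf V$ is finitely generated, and there are at most countably many of them.
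\end{theorem}

\begin{proof}
By Lemmas~\ref{L: ACC and fg} and~\ref{L: embedding}, it suffices to prove the ACC for $\mathbf V=\svar S$, where $S$ is finite and satisfies~\eqref{eq: CR}.
We use induction on $|S|$.
If $S$ is a semilattice, then $\mathbf V$ has at most two subvarieties.
Otherwise, Lemma~\ref{L: proper quotient} and duality allow us to assume that $|S/\rho_S|<|S|$.
Then $\mathbf V^r=\svar(S/\rho_S)$ satisfies the ACC by induction.
Together with Proposition~\ref{P: kernels}, this shows that
\begin{itemize}
\item[$(\ast)$] along any chain $\mathbf X_1\subseteq\mathbf X_2\subseteq\cdots$ of subvarieties of $\mathbf V$, both $\ker\mathbf X_i$ and $\mathbf X_i^r$ are eventually constant.
\end{itemize}

Let $\mathbf W_1\subseteq\mathbf W_2\subseteq\cdots$ be subvarieties of $\mathbf V$, and put $\mathbf U_i=\mathbf W_i^\ell$.
The varieties $\mathbf U_i$ form an ascending chain, and $\mathbf U_i^\ell=\mathbf U_i$ by Lemma~\ref{L: operator}(iii).
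If none of them contains $L_2^1$, then this chain is eventually constant by Lemma~\ref{L: left normal}.
If one of them contains $L_2^1$, then the chain is eventually constant by~$(\ast)$ and Lemma~\ref{L: reconstruction}(ii).

We see that $\mathbf W_i^\ell$, $\mathbf W_i^r$, and $\ker\mathbf W_i$ are all eventually constant.
By Lemma~\ref{L: reconstruction}(i), so is $\mathbf W_i$.
\end{proof}

\section{The number of subvarieties}
\label{sec: number}

\subsection{Varieties with continuum many subvarieties}

In this subsection, all varieties are monoid varieties.
Let $N=\{1,s,0\}$ be the monoid with zero in which $s^2=0$.

Call two words \textit{similar} if they have the same simple letters, in the same order, and $\mathbf L_3$ satisfies $\mathbf u_i\approx\mathbf v_i$ for every pair $\mathbf u_i,\mathbf v_i$ of their corresponding blocks.
Similarity is an equivalence relation.

\begin{lemma}
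\label{L: similar}
If an identity $\mathbf u\approx\mathbf v$ holds in both $N$ and $\mathbf R_4$, then $\mathbf u$ and $\mathbf v$ are similar.
\end{lemma}

\begin{proof}
Assigning $s\in N$ to one letter and $1$ to all the others shows that $\mathbf u$ and $\mathbf v$ have the same simple letters.
Since $\mathbf L_2\subseteq\mathbf R_4$, these letters occur in the same order, say $t_1,\dots,t_k$.
Choose letters $t_0,t_{k+1}\notin\con(\mathbf{uv})$.
The blocks of $\mathbf u$ are the words $\pre_{t_{i+1}}(\suf_{t_i}(\mathbf u))$ with $0\le i\le k$, and likewise for $\mathbf v$.
By Lemma~\ref{L: bands}, the variety $\mathbf L_3$ satisfies $\suf_{t_i}(\mathbf u)\approx\suf_{t_i}(\mathbf v)$.

It remains to note that applying $\pre_t$ to both sides preserves condition~\eqref{eq: L3}.
Indeed, $\pre_y(\pre_t(\mathbf w))$ equals either $\pre_y(\mathbf w)$ or $\pre_t(\mathbf w)$, and the choice depends only on $\ini(\mathbf w)$.
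\end{proof}

Identities indexed by permutations are a familiar tool in this subject; see, for instance, Jackson~\cite{Jackson-05} and Gusev et al.~\cite{GLZ}.
For a permutation $\pi$ of $\{1,\dots,n\}$, put
\begin{align*}
\mathbf h_\pi&=ab\,t_0\,\biggl(\prod_{i=1}^nz_{\pi(i)}t_i\biggr)\,y\,t,\\
\mathbf w_\pi&=\mathbf h_\pi\,(z_1\cdots z_n)\,ab\,(z_1\cdots z_n)\,y\,ab,\\
\mathbf w_\pi'&=\mathbf h_\pi\,(z_1\cdots z_n)\,aba\,(z_1\cdots z_n)\,y\,ab.
\end{align*}
The words $\mathbf w_\pi$ and $\mathbf w'_\pi$ are not similar, because $\fin\circ\pre_y$ sends their last blocks to $abz_1\cdots z_n$ and $baz_1\cdots z_n$, respectively.

\begin{lemma}
\label{L: pattern}
Let $\mathbf u$ be similar to $\mathbf w_\sigma$, and let $\mathbf u\approx\mathbf v$ be directly deducible from $\mathbf w_\pi\approx\mathbf w'_\pi$.
If $\mathbf v$ is not similar to $\mathbf u$, then $\sigma$ is a pattern of $\pi$.
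\end{lemma}

\begin{proof}
Let $\sigma$ and $\pi$ permute $\{1,\dots,k\}$ and $\{1,\dots,n\}$, respectively.
Call the blocks of $\mathbf u$ other than the last one \textit{early}.
From left to right, their contents are
\begin{equation}
\label{eq: early}
\{a,b\},\ \{z_{\sigma(1)}\},\ \dots,\ \{z_{\sigma(k)}\},\ \{y\}.
\end{equation}
The last block $\mathbf f$ of $\mathbf u$ satisfies
\begin{equation}
\label{eq: last}
\ini(\mathbf f)=z_1\cdots z_k\,aby\quad\text{and}\quad\fin(\pre_y(\mathbf f))=ab\,z_1\cdots z_k.
\end{equation}

Write $\{\mathbf u,\mathbf v\}=\{\mathbf c\phi(\mathbf w_\pi)\mathbf d,\mathbf c\phi(\mathbf w_\pi')\mathbf d\}$.
Let $\mathbf a,\mathbf b,\mathbf y,\mathbf z_i$ be the images of $a,b,y,z_i$ under $\phi$, and put $\mathbf z=\mathbf z_1\cdots\mathbf z_n$.
Every letter of these images occurs at least twice in both $\mathbf u$ and $\mathbf v$.
Hence $\mathbf u$ and $\mathbf v$ have the same simple letters and the same blocks, except for one pair of corresponding blocks.
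In some order, these two blocks are
\begin{equation}
\label{eq: two blocks}
\mathbf p\,\mathbf z\,\mathbf{ab}\,\mathbf{zy}\,\mathbf{ab}\,\mathbf q
\quad\text{and}\quad
\mathbf p\,\mathbf z\,\mathbf{aba}\,\mathbf{zy}\,\mathbf{ab}\,\mathbf q
\end{equation}
for suitable words $\mathbf p$ and $\mathbf q$.
By~\eqref{eq: L3}, there is a letter $x$ such that $\fin\circ\pre_x$ takes different values on them.

If $x\in\con(\mathbf{pzab})$, then $\pre_x$ takes the same value on both words in~\eqref{eq: two blocks}.
If $x\notin\con(\mathbf{pzaby})$, then both prefixes include the last displayed factor $\mathbf{ab}$, so the additional copy of $\mathbf a$ does not affect $\fin$.
Therefore
$$
x\in\con(\mathbf y)\setminus\con(\mathbf{pzab}).
$$
The two prefixes are $\mathbf{pz}\,\mathbf{ab}\,\mathbf{zy}'$ and $\mathbf{pz}\,\mathbf{aba}\,\mathbf{zy}'$, where $\mathbf y'=\pre_x(\mathbf y)$.
Their images under $\fin$ can differ only in the order of the letters of $\con(\mathbf{ab})\setminus\con(\mathbf{zy}')$.
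Hence
\begin{equation}
\label{eq: two letters}
|\con(\mathbf{ab})\setminus\con(\mathbf{zy}')|\ge2.
\end{equation}
The blocks~\eqref{eq: two blocks} thus contain at least three distinct letters, so by~\eqref{eq: early} one of them is $\mathbf f$.

Now consider the occurrences of $\mathbf{ab}$, $\mathbf z_1,\dots,\mathbf z_n$, and $\mathbf y$ in $\mathbf u$ that come from $\phi(\mathbf h_\pi)$.
Each non-empty one lies within a single block.
The occurrence of $\mathbf y$ contains $x$, while $\mathbf p$ does not, so it lies in an early block.
The other non-empty occurrences lie further to the left, hence also in early blocks.
It follows from~\eqref{eq: early} and~\eqref{eq: two letters} that $\con(\mathbf{ab})=\{a,b\}$, that $a,b\notin\con(\mathbf z)$, and that each $\mathbf z_i$ is empty or a power of one letter.

The first occurrence of $x$ in $\mathbf f$ follows those of $a$ and $b$, so $x=y$ by~\eqref{eq: last}.
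Then $\mathbf y$ is a power of $y$ by~\eqref{eq: early}, and $\mathbf y'$ is empty.
Thus $\pre_y(\mathbf f)$ ends with $a\mathbf z$ or $b\mathbf z$.
Since $a,b\notin\con(\mathbf z)$, the second equality in~\eqref{eq: last} gives $\fin(\mathbf z)=z_1\cdots z_k$.
So there are $i_1<\dots<i_k$ such that $\mathbf z_{i_j}$ is a positive power of $z_j$ for each $j$.

The occurrence of $\mathbf z_{i_j}$ that comes from $\phi(\mathbf h_\pi)$ lies in the early block with content $\{z_j\}$.
By~\eqref{eq: early}, the sequence $i_{\sigma(1)},\dots,i_{\sigma(k)}$ is a subsequence of $\pi(1),\dots,\pi(n)$.
\end{proof}

\begin{proposition}
\label{P: continuum}
If a monoid variety $\mathbf V$ contains $N$ and at least one of $\mathbf L_4$ and $\mathbf R_4$, then it has continuum many subvarieties.
\end{proposition}

\begin{proof}
By duality, assume that $\mathbf R_4\subseteq\mathbf V$.
Let $\Pi$ be an infinite set of permutations as in Lemma~\ref{L: antichain}.
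For $\Delta\subseteq\Pi$, let $\mathbf V_\Delta$ be defined within $\mathbf V$ by the identities $\mathbf w_\pi\approx\mathbf w'_\pi$ with $\pi\in\Delta$.

Take $\sigma\in\Pi\setminus\Delta$.
By Lemmas~\ref{L: similar} and~\ref{L: pattern}, no deduction from these identities and the identities of $\mathbf V$ can leave the similarity class of $\mathbf w_\sigma$.
Hence $\mathbf V_\Delta$ violates $\mathbf w_\sigma\approx\mathbf w'_\sigma$.
The varieties $\mathbf V_\Delta$ are therefore pairwise distinct.
\end{proof}

\subsection{The classification}

We can now prove the main result on Question~\ref{Q: countable}.

\begin{theorem}
\label{T: main}
Let $M$ be a finite monoid.
Suppose that $M$ is regular, or that $\var M$ contains an idempotent monoid outside $\mathbf L_3\vee\mathbf R_3$.
Then the following are equivalent:
\begin{itemize}
\item[\textup{(i)}] $\var M$ has at most countably many subvarieties;
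\item[\textup{(ii)}] every subvariety of $\var M$ is finitely generated;
\item[\textup{(iii)}] $M$ is completely regular.
\end{itemize}
If these conditions fail, then $\var M$ has continuum many subvarieties.
\end{theorem}

\begin{proof}
Theorem~\ref{T: ACC} gives (iii)$\Rightarrow$(ii), and (ii)$\Rightarrow$(i) is clear.
Suppose that some $a\in M$ lies in no subgroup.
We show that $\var M$ has continuum many subvarieties.

\smallskip

\textit{Case }1: $M$ is regular.
Since $M$ is finite and $a$ lies in no subgroup, $a^2$ is not $\mathscr J$-related to $a$.
By Lemma~\ref{L: Brandt}(i), some subsemigroup $T$ of $M\times M$ maps onto $B_2$.
As $B_2$ has no identity element, $T$ does not contain $(1,1)$.
So the submonoid $T\cup\{(1,1)\}$ maps onto $B_2^1$, and Lemma~\ref{L: Brandt}(ii) applies.

\smallskip

\textit{Case }2: $\var M$ contains an idempotent monoid outside $\mathbf L_3\vee\mathbf R_3$.
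Then $\var M$ contains $\mathbf L_4$ or $\mathbf R_4$ by Lemma~\ref{L: bands}.
In the submonoid generated by $a$, the ideal $\{a^i\mid i\ge2\}$ contains neither $1$ nor $a$, so the corresponding Rees quotient is $N$.
Now Proposition~\ref{P: continuum} applies.
\end{proof}

The next statement shows in two ways that complete regularity is the right hypothesis in Theorem~\ref{T: ACC}.

\begin{corollary}
\label{C: sharp}
\leavevmode
\begin{itemize}
\item[\textup{(i)}] There is a finite idempotent monoid $B$ such that, for every finite monoid $M$, the variety $\var(M\times B)$ has at most countably many subvarieties if and only if $M$ is completely regular.
\item[\textup{(ii)}] Let $S$ be a finite semigroup that is regular or has an identity element. Then all subvarieties of $\svar S$ are finitely generated if and only if $S$ is completely regular.
\end{itemize}
\end{corollary}

\begin{proof}
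(i) Let $B$ be a finite generator of $\mathbf L_4$, and apply Theorem~\ref{T: main} to $M\times B$.

\smallskip

(ii) Sufficiency is Theorem~\ref{T: ACC}.
If $S$ is not completely regular, then the preceding proof shows that $\svar S$ contains $B_2$ or $N$.
In the first case, Lemma~\ref{L: Brandt}(iii) applies.
In the second case, $\svar S$ contains the variety defined by $xy\approx yx$ and $x^2y\approx x^2$.
This variety is not finitely generated, because its finite members are nilpotent while its free semigroup of infinite rank is not.
\end{proof}

\begin{remark}
Question~\ref{Q: countable} is not settled here for non-regular monoids $M$ such that all idempotent members of $\var M$ lie in $\mathbf L_3\vee\mathbf R_3$.
The equivalences of Theorem~\ref{T: main} fail in that class: the monoid $P_2^1$ is not completely regular, yet its variety has only countably many subvarieties~\cite{GLZ}.
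\end{remark}

\subsection{Limit subvarieties}

\begin{theorem}
\label{T: limit}
Let $\mathbf V$ be as in Theorem~\textup{\ref{T: ACC}}.
Then $\mathbf V$ has a largest small subvariety, and this subvariety contains all HFB subvarieties and all limit subvarieties of $\mathbf V$.
Consequently, $\mathbf V$ has only finitely many subvarieties of either kind, and each of them is small and finitely generated.
\end{theorem}

\begin{proof}
First we show that every subvariety of $\mathbf V$ with the DCC is small; compare Aichinger and Mayr~\cite[Section~1]{AM}.
If this fails, then $\mathbf V$ has a minimal non-small subvariety $\mathbf W$.
By Theorem~\ref{T: ACC}, $\mathbf W$ is generated by a finite algebra, say of order $n$.
Any identity that fails in $\mathbf W$ has a consequence in the letters $x_1,\dots,x_n$ that also fails in $\mathbf W$.
Since $\mathbf W$ is locally finite, such consequences define only finitely many subvarieties of $\mathbf W$.
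These subvarieties are proper, hence small, and every proper subvariety of $\mathbf W$ lies in one of them.
So $\mathbf W$ is small, a contradiction.

Next, let $\mathbf X$ and $\mathbf Y$ be small subvarieties of $\mathbf V$.
The subvariety lattice of $\mathbf V$ is modular by Lemmas~\ref{L: embedding} and~\ref{L: modular}.
So the interval $[\mathbf Y,\mathbf X\vee\mathbf Y]$ is isomorphic to the finite interval $[\mathbf X\wedge\mathbf Y,\mathbf X]$.
Modularity also implies that the map $\mathbf Z\mapsto(\mathbf Z\wedge\mathbf Y,\mathbf Z\vee\mathbf Y)$ is injective on every chain.
It takes only finitely many values on the subvarieties of $\mathbf X\vee\mathbf Y$.
Hence $\mathbf X\vee\mathbf Y$ satisfies the DCC and is small.
By the ACC, $\mathbf V$ has a maximal small subvariety, which is therefore the largest one.

Finally, let $\mathbf W\subseteq\mathbf V$ be a HFB variety or a limit variety.
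By compactness, the intersection of an infinite strictly descending chain of varieties is non-finitely based.
All proper subvarieties of $\mathbf W$ are finitely based, so $\mathbf W$ satisfies the DCC and is small.
\end{proof}

\begin{corollary}
\label{C: HFB}
Let $M$ be as in Theorem~\textup{\ref{T: main}}; for instance, $M$ may be any finite regular monoid.
Then $\var M$ is HFB if and only if it is Cross.
\end{corollary}

\begin{proof}
A HFB variety has at most countably many subvarieties.
So if $\var M$ is HFB, then $M$ is completely regular by Theorem~\ref{T: main}, and $\var M$ is small by Theorem~\ref{T: limit}.
The converse holds for every variety.
\end{proof}

\section{The monoid $K^1$}
\label{sec: example}

Aichinger and Mayr~\cite{AM} observed that the non-finitely based pointed group of Bryant~\cite{Bryant} yields a variety of pointed groups with the ACC but without the DCC.
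In the construction below, the role of constants is played by the entries of a sandwich matrix, an idea that goes back to Mashevitzky~\cite{Mash}.
The argument does not rely on either of those examples.

\subsection{The construction}

Let $G=\mathrm{SL}_2(3)$.
This group has order 24 and exponent 12.
It is the semidirect product of the normal quaternion subgroup $Q=\{\pm1,\pm\mathrm i,\pm\mathrm j,\pm\mathrm k\}$ and a group $\langle c\rangle$ of order three, where conjugation by $c$ permutes $\mathrm i,\mathrm j,\mathrm k$ cyclically.
The element $-1$ is central, every cube lies in $Q$, and the commutator of any two elements of $Q$ is $\pm1$.

Let $K=\{0,1\}\times G\times\{0,1,2\}$ be the Rees matrix semigroup with multiplication
$$
(\alpha,g,\beta)(\alpha',g',\beta')=(\alpha,\,g\,p_{\beta\alpha'}\,g',\,\beta'),
\quad\text{where}\quad
(p_{\beta\alpha})=\begin{pmatrix}1&1\\1&c\\1&\mathrm i\end{pmatrix}.
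$$
It has order 144 and satisfies $x^{13}\approx x$.
For $s=(\alpha,g,\beta)$, put $-s=(\alpha,-g,\beta)$.
Then
\begin{equation}
\label{eq: sign}
(-s)s'=s(-s')=-(ss')\ \text{ for all }s,s'\in K.
\end{equation}
The map $(\alpha,g,\beta)\mapsto gp_{\beta\alpha}$ restricts to an isomorphism from each $\mathscr H$-class onto $G$, and it respects signs.

Given an assignment $\psi\colon\mathfrak A\to K$, write $\psi(x)=(\alpha_x,g_x,\beta_x)$, and call the numbers $\alpha_x$ and $\beta_x$, where $x\in\mathfrak A$, the \textit{indices} of $\psi$.
A function from the set of all assignments to $\mathbb Z/2\mathbb Z$ has \textit{degree at most} $d$ if it is a finite sum of functions, each of which depends only on some fixed set of at most $d$ indices.
For $d\ge1$, let $\theta_d$ be the set of all pairs $(\mathbf u,\mathbf v)$ of non-empty words for which there is a function $f$ of degree at most $d$ such that
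$$
\psi(\mathbf u)=(-1)^{f(\psi)}\psi(\mathbf v)\ \text{ for every assignment }\psi.
$$

\begin{lemma}
\label{L: theta}
The relations $\theta_1\subseteq\theta_2\subseteq\cdots$ are fully invariant congruences on $\mathfrak A^+$, and they contain all identities of $K$.
\end{lemma}

\begin{proof}
The functions of degree at most $d$ form a group under addition.
Together with~\eqref{eq: sign}, this shows that $\theta_d$ is a congruence.
Taking $f=0$ shows that it contains all identities of $K$.

Let $\phi$ be an endomorphism of $\mathfrak A^+$.
The two indices of $\psi\phi$ at a letter $x$ are the indices $\alpha_y$ and $\beta_z$ of $\psi$, where $y$ and $z$ are the first and the last letters of $\phi(x)$.
Hence the function $\psi\mapsto f(\psi\phi)$ has degree at most $d$ whenever $f$ does.
So $\theta_d$ is fully invariant.
\end{proof}

Put $T_d=\mathfrak A^+/\theta_d$.
The identities of $T_d$ are exactly the pairs in $\theta_d$.
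Further, $T_d\in\svar K$, and $T_{d+1}$ is a homomorphic image of $T_d$.

For any semigroup $T$, the monoid $T^1$ satisfies an identity if and only if its two sides have equal content and $T$ satisfies every identity obtained from it by deleting a proper subset of the letters.
We therefore have two chains
\begin{equation}
\label{eq: chains}
\begin{aligned}
\svar K&\supseteq\svar T_1\supseteq\svar T_2\supseteq\cdots,\\
\var K^1&\supseteq\var T_1^1\supseteq\var T_2^1\supseteq\cdots.
\end{aligned}
\end{equation}

\subsection{An infinite descending chain}

For a letter $x$, write $\bar x=x^{12}$.
Fix $n\ge1$, and define the following words in the $n+3$ letters $x,z,y_0,\dots,y_n$:
\begin{gather*}
\mathbf e_n=(\bar x\,\bar z\,\bar y_0\bar y_1\cdots\bar y_n\,\bar x)^{12},\qquad
\mathbf g_i=\mathbf e_n\,\bar y_i\,\bar z\,\mathbf e_n\quad(0\le i\le n),\\
\mathbf a=\mathbf g_0^3,\qquad
\mathbf g=\mathbf g_1\cdots\mathbf g_n,\qquad
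\mathbf b=\mathbf g^{11}\mathbf{ag},\qquad
\mathbf u_n=\mathbf a^{11}\mathbf b^{11}\mathbf{ab}.
\end{gather*}

\begin{lemma}
\label{L: satisfies}
The monoid $T_{2n+6}^1$ satisfies $\mathbf u_n\approx\mathbf e_n$.
\end{lemma}

\begin{proof}
The two words have equal content.
Delete any proper subset of their letters, and mark the resulting words with a prime.
We must show that $(\mathbf u_n',\mathbf e_n')\in\theta_{2n+6}$.

Let $\psi$ be an assignment into $K$.
Then $e=\psi(\mathbf e_n')$ is an idempotent, and every $\psi(\mathbf g_i')$ lies in the group $eKe=H_e$, which we identify with $G$.
The value of $\mathbf a'$ is a cube, the value of $\mathbf b'$ is a conjugate of that cube, and the value of $\mathbf u'_n$ is their commutator.
Hence $\psi(\mathbf u_n')=\pm\psi(\mathbf e_n')$.

Both $\mathbf u'_n$ and $\mathbf e'_n$ are products of twelfth powers of letters.
The twelfth power of $(\alpha,g,\beta)$ is the identity element of its $\mathscr H$-class, so it does not depend on $g$.
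Therefore the sign depends only on the indices of $\psi$ at $x,z,y_0,\dots,y_n$, and there are $2n+6$ such indices.
\end{proof}

\begin{lemma}
\label{L: violates}
If $n>d$ and $n$ is not divisible by three, then $T_d$ violates $\mathbf u_n\approx\mathbf e_n$.
\end{lemma}

\begin{proof}
For $\varepsilon=(\varepsilon_1,\dots,\varepsilon_n)\in\{0,1\}^n$, consider the assignment
$$
z\mapsto(1,1,0),\qquad y_0\mapsto(0,1,2),\qquad y_i\mapsto(0,1,\varepsilon_i)\quad(1\le i\le n),
$$
with $x$ and all remaining letters sent to $(0,1,0)$.
All of these elements are idempotents.
Identify $(0,g,0)$ with $g\in G$.
Then $\mathbf e_n$ takes the value $1$, the word $\mathbf g_0$ takes the value $\mathrm i$, and $\mathbf g_i$ takes the value $c^{\varepsilon_i}$ for $i\ge1$.
So the value of $\mathbf u_n$ is the commutator of $\mathrm i^3$ and $c^{-r}\mathrm i^3c^r$, where $r=\varepsilon_1+\dots+\varepsilon_n$.
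This commutator equals $(-1)^{f(\varepsilon)}$, where
$$
f(\varepsilon)=
\begin{cases}
0&\text{if }3\text{ divides }r,\\
1&\text{otherwise.}
\end{cases}
$$

Suppose that $(\mathbf u_n,\mathbf e_n)\in\theta_d$.
Since $d<n$, the function $f$ is then a sum of functions each of which is independent of at least one $\varepsilon_i$.
It follows that $\sum_\varepsilon f(\varepsilon)=0$ in $\mathbb Z/2\mathbb Z$.

On the other hand, let $\omega$ be an element of multiplicative order three in the field with four elements.
Then $f(\varepsilon)=\omega^r+\omega^{2r}$, and so
$$
\sum_\varepsilon f(\varepsilon)=(1+\omega)^n+(1+\omega^2)^n=\omega^{2n}+\omega^n=1,
$$
because $n$ is not divisible by three.
This is a contradiction.
\end{proof}

\begin{theorem}
\label{T: example}
The semigroup variety $\svar K$ and the monoid variety $\var K^1$ satisfy the ACC but violate the DCC.
Each of them has countably infinitely many subvarieties, all of which are finitely generated.
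\end{theorem}

\begin{proof}
Both $K$ and $K^1$ are finite and completely regular, so Theorem~\ref{T: ACC} applies.
Given $d\ge1$, choose $n>d$ not divisible by three.
By Lemmas~\ref{L: satisfies} and~\ref{L: violates}, the identity $\mathbf u_n\approx\mathbf e_n$ holds in $T_{2n+6}$ and $T_{2n+6}^1$ but fails in $T_d$ and $T_d^1$.
Hence neither chain in~\eqref{eq: chains} is eventually constant.
\end{proof}

\end{document}
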